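# Modulation lengths and crossover temperatures in Ising systems with competing interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when damped modulations appear in an Ising ferromagnet frustrated by a weak screened Coulomb repulsion of strength $Q$. The analysis is rigorous, holds in every dimension $d\ge2$, and uses no large $n$ approximation. Above any fixed temperature exceeding the unfrustrated critical temperature $T_c$, modulations are confined to one interval of width of order $\sqrt Q$, and they occur throughout it. The interval surrounds the temperature $T_\lambda$ at which the unfrustrated correlation length equals the screening length. The crossover temperature $T^*$ therefore tends to $T_\lambda$ as $Q\to0$, and $T_\lambda$ tends to $T_c$ as the screening is removed. At each end of the interval, two correlation lengths turn into a correlation length and a modulation length, and the latter diverges with exponent $1/2$. We compute the amplitudes, in closed form on the square lattice. The confinement of modulations near $T_\lambda$ extends to every positive mixture of screened Coulomb interactions.

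## I. Introduction

A short range attraction opposed by a longer range repulsion produces patterns in magnetic films, amphiphilic mixtures and doped insulators [1]. The competition is already visible in the disordered phase. Across a crossover temperature $T^*$, the decay of correlations changes from monotonic to oscillatory without a thermodynamic transition. Such crossovers are known as Kirkwood or Fisher–Widom lines in liquids [2], and as disorder lines in solvable spin models [3].

For frustrated ferromagnets, most of what is known comes from the limit of many spin components $n$ and expansions about it [4]. In that limit Chakrabarty and Nussinov [5] showed that the total number of correlation and modulation lengths is conserved. They also argued that $T^*$ approaches the unfrustrated $T_c$ as the frustration is removed. With Dobrosavljević and Seidel [6], they later obtained a generic exponent $1/2$ for the modulation length, assuming that the correlator is meromorphic in momentum and temperature. Ogilvie and collaborators [7] found complex masses in a Yukawa frustrated $\phi^4$ theory from its tree level mass matrix, and studied that model by simulation.

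At finite $n$, the continuation of the correlator past its leading pole is the main difficulty. Rigorous Ornstein–Zernike theory controls the leading decay of Ising correlations at all $T>T_c$ [8,9], but it relies on ferromagnetic couplings. Frustration removes the correlation inequalities and reflection positivity.

Here we treat Ising spins ($n=1$) in any dimension $d\ge2$, with a weak screened repulsion. Our central results are the following.

1. The inverse correlator equals the bare repulsion plus a function that is analytic beyond the leading singularities. The large $n$ pole equation thus has an exact counterpart at $n=1$.
2. For any positive mixture of screened Coulomb interactions, modulations in the paramagnetic range can occur only within $O(\sqrt Q)$ of $T_\lambda$.
3. For the screened Coulomb interaction itself, they occur exactly between two temperatures $T_\pm=T_\lambda\pm A\sqrt Q+O(Q)$, and we determine $A$. The number of leading length scales is conserved, and the exponent is $1/2$ at both crossovers.

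As far as we know, this is the first proof of these phenomena in this model at finite $n$ and $d\ge2$. The screening length is arbitrary, so $T_\lambda$ can be arbitrarily close to $T_c$. The frustration must be weak at the given screening length, and unscreened interactions are not covered.

The main idea is to reverse the sign of $Q$. For $Q<0$ there is a self-adjoint transfer operator, which gives bounds at complex momenta. We use these bounds to show that the perturbation series on a cylinder has a radius of convergence independent of the width. The series then also describes $Q>0$.

Section II defines the systems. Section III establishes the continuation, and Section IV derives the crossovers. Section V gives examples and Section VI concludes. The auxiliary estimates are proved in the appendices.

## II. The systems of study

We place spins $S(x)=\pm1$ on $\mathbb Z^d$, with Hamiltonian

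$$
H=-J\sum_{\langle x,y\rangle}S(x)S(y)+\frac Q2\sum_{x\ne y}V(x-y)S(x)S(y). \tag{1}
$$

We set $k_B=1$, $K=J/T>0$ and $q=Q/T$. The Fourier transform of $V$ is $v(\Delta(k))$, where $\Delta(k)=2\sum_l(1-\cos k_l)$ and

$$
v(z)=\int\frac{\rho(da)}{z+a}. \tag{2}
$$

Here $\rho$ is a probability measure whose support has minimum $\lambda^2>0$. Thus $V$ is positive, decays exponentially, and has sum at most $\lambda^{-2}$. The *screened Coulomb frustrated ferromagnet* is the case $v(z)=1/(z+\lambda^2)$. Its screening length is $1/\kappa$, where $2\cosh\kappa-2=\lambda^2$.

Let $G(x)=\langle S(0)S(x)\rangle$ be the infinite volume limit with periodic boundary conditions. Appendix A shows that it exists in our regime. Writing $x=(t,y)\in\mathbb Z\times\mathbb Z^{d-1}$, we study the correlation between lattice planes and its transform,

$$
g(t)=\sum_yG(t,y),\qquad \hat G(z)=\sum_te^{ikt}g(t),\qquad z=2-2\cos k. \tag{3}
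$$

We call the system *modulated* if $g(t)$ takes both signs at arbitrarily large $t$. The crossover temperature $T^*$ is the supremum of the modulated temperatures.

A subscript $0$ denotes the unfrustrated model. Its inverse correlation length $m(T)$ along an axis is positive for $T>T_c$ [10]. It is continuous and runs from $0$ at $T_c$ to $\infty$ [11], and it is strictly increasing (Appendix D). Define

$$
s(T)=2\cosh m(T)-2,\qquad s(T_\lambda)=\lambda^2. \tag{4}
$$

Besides the Griffiths and FKG inequalities, we use two known bounds. Distances are in the maximum norm. First, $G_0(x)\le e^{-m|x|}$ on $\mathbb Z^d$. Iterating the Simon–Lieb inequality [11] then gives, for any $m'<m$,

$$
G_0(x)\le Ce^{-m'|x|} \tag{5}
$$

on all sufficiently large tori and cylinders, locally uniformly in $T$. Second, the inequality of Ding, Song and Sun [12, Theorem 1.1] gives, for any prescribed values $\tau$ of other spins,

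$$
\langle S(y)\mid\tau,\,S(x)=1\rangle_0-\langle S(y)\mid\tau,\,S(x)=-1\rangle_0\le2G_0(y-x). \tag{6}
$$

In a monotone coupling, flipping $S(x)$ therefore changes $S(y)$ with probability at most $G_0(y-x)$.

Throughout, we fix any $T_1$ with $T_c<T_1<T_\lambda$ and consider $T\ge T_1$. Positive constants $c,C$ may change from line to line, and depend only on $d,J,\lambda,T_1$.

## III. Correlation functions at complex momenta: general considerations

Let $\mathbb D(b)$ be the disc $|z-2|<2+b$, whose leftmost point is $-b$. Two rules convert singularities of $\hat G$ into lengths.

- A term $1/(z+a)$ contributes $e^{-\kappa_a|t|}/(2\sinh\kappa_a)$ to $g$, where $2\cosh\kappa_a-2=a$ and $\operatorname{Re}\kappa_a>0$.
- A function holomorphic in $\mathbb D(b)$ contributes $O(e^{-\kappa'|t|})$ whenever $2\cosh\kappa'-2<b$. This follows by shifting the $k$ contour.

From now on $b=\min(s,\lambda^2)$.

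**Result 1.** *There are $\delta,q_0>0$ such that, for all $\rho$ and all $T\ge T_1$,*

$$
\frac1{\hat G(z)}=\Gamma(z;K,q)+q\,v(z), \tag{7}
$$

*where $\Gamma$ is holomorphic and bounded by $C$ for $z\in\mathbb D(b+\delta)$ and $|q|<q_0$. It is jointly analytic in $(z,K,q)$. At $q=0$, on this disc,*

$$
|\Gamma_0(z)|\ge c\min(1,|z+s|). \tag{8}
$$

*Moreover, $\Gamma_0$ is positive for real $z>-s$, and has a simple zero at $-s$ if that point is in the disc.*

The rest of this section proves Result 1.

### A. Three ingredients

A subscript $L$ denotes the cylinder $\mathbb Z\times\Sigma$, where $\Sigma=(\mathbb Z/L\mathbb Z)^{d-1}$ and $L$ is large. We normalize transfer operators to have top eigenvalue $1$. The *level* of an eigenvalue $e^{-E}$ is $2\cosh E-2$. A state is *invariant* if translations of $\Sigma$ fix it.

**(I) Real momenta** (Appendix A). There is $r>0$ such that $\hat G_L$ and $\hat G$ are holomorphic in the couplings $(K',q)$ for $|K'-K|<2r$, $|q|<2r$ and $z\in[0,4]$. In this range $c\le|\hat G_L|\le C$ and $\hat G_L\to\hat G$. Also, $\hat G$ depends continuously on $V\in\ell^1$.

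**(II) The unfrustrated spectrum** (Appendix B). Uniformly for $T$ in compact subsets of $(T_c,\infty)$, the lowest excited level $s_L$ tends to $s$. Among invariant states it is simple, its state is odd under spin reversal, and the next level is at least $s_L+\delta_1$ for a fixed $\delta_1>0$. Furthermore,

$$
\hat G_{0,L}(z)=\frac{Z_L}{z+s_L}+\int_{a\ge s_L+\delta_1}\frac{\nu_L(da)}{z+a},\qquad c\le Z_L\le C,\quad\nu_L\ge0. \tag{9}
$$

**(III) A continuation principle** (Appendix C). Let $F(z,q)$ be continuous on $(\mathbb C\setminus(-\infty,0])\times[-r,0]$ and holomorphic in $z$. Suppose that:

- (a) $|F(z,q)|\le A(1+|z|)/\cos(\theta/2)$, where $\theta=\arg z$;
- (b) for $0<z\le4$, $F(z,\cdot)$ extends holomorphically to $|q|<2r$, bounded by $A$;
- (c) for each real $z_0\in[-B,4+B]$, $F$ extends holomorphically to some neighborhood of $(z_0,0)$.

Then, for $0<B'<B$, the Taylor series of $F$ in $q$ converges to a bounded holomorphic function on $\mathbb D(B')\times\{|q|<q_0\}$. The bound and $q_0$ depend only on $A,r,B,B'$. In particular, they do not depend on the neighborhoods in (c).

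We will apply (III) to $\Gamma_L=1/\hat G_L-qv$, with $B=b+2\delta$ and $B'=b+\delta$. Condition (b) follows from (I).

To choose $\delta$, suppose first that $s\le\lambda^2+2$. Since $\hat G_{0,L}(0)\le C$, the integral in Eq. (9) is bounded on $\mathbb D(s_L+\delta_1/2)$. The pole therefore dominates on an interval of fixed length to the left of $-s_L$. For small $\delta$, it follows that $\hat G_{0,L}$ has no zero on $[-B,\infty)$.

If instead $s>\lambda^2+2$, then $s_L>\lambda^2+1$, because $s_L$ increases with $T$ (Appendix B). For $\delta<1/4$, $\hat G_{0,L}$ is then bounded on $\mathbb D(B)$ and positive on $[-B,\infty)$. In both cases,

$$
|\hat G_{0,L}(z)|\le C+\frac C{|z+s_L|}\qquad\text{on }\mathbb D(B). \tag{10}
$$

### B. Reversing the sign of the frustration

Assume for now that $\rho$ has finitely many atoms, with masses $\rho_i$ at $a_i$, and put $v_i=1/(z+a_i)$. Let $q=-\gamma^2\le0$. Introduce independent Gaussian fields $\phi_i$ of covariance $(\Delta+a_i)^{-1}$, coupled to the spins by the weight

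$$
\exp\Big[\gamma\sum_{i,x}\sqrt{\rho_i}\,\phi_i(x)S(x)\Big].
$$

Integrating out the fields recovers Eq. (1).

The enlarged model has only nearest neighbor couplings. Its symmetrized transfer operator $\mathcal T(\gamma)$ is Hilbert–Schmidt and entire in $\gamma$, since its kernel has Gaussian decay. For real $\gamma$ it is positive semidefinite and has a positive kernel. Its top eigenvalue is therefore simple, with an invariant, even eigenvector $\psi$.

Let $P$ be the normalized operator restricted to invariant states that are odd under $(S,\phi)\to(-S,-\phi)$. Its spectrum lies in $[0,1)$. Let $O_0$ and $O_i$ be the sums of $S$ and $\phi_i$ over a slice, divided by $|\Sigma|^{1/2}$. Summing over the distance between slices gives the matrix of correlators

$$
\mathbb G_{ij}(z)=\Big(O_i\psi,\ \frac{1-P^2}{(1-P)^2+zP}\,O_j\psi\Big),\qquad\mathbb G_{00}=\hat G_L. \tag{11}
$$

Each spectral contribution to $\hat G_L(z)$ has argument between $0$ and $-\theta$, and modulus at least its value at $|z|$. Hence

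$$
|\hat G_L(z)|\ge\cos(\theta/2)\,\hat G_L(|z|)\ge\cos(\theta/2)\min(1,4/|z|)\,\hat G_L(4).
$$

Also $|v(z)|\le\lambda^{-2}/\cos(\theta/2)$. Together with (I), this proves condition (a), uniformly in $L$ and $\rho$.

Given the spins, $\phi_i$ equals $\gamma\sqrt{\rho_i}(\Delta+a_i)^{-1}S$ plus an independent Gaussian field. Thus $\mathbb G=U\operatorname{diag}(\hat G_L,v_1,v_2,\dots)U^{\mathsf T}$, where $U$ differs from the identity only in the entries $U_{i0}=\gamma\sqrt{\rho_i}\,v_i$. Inverting gives

$$
(\mathbb G^{-1})_{00}=\frac1{\hat G_L}+\gamma^2v=\Gamma_L,\qquad\det\mathbb G=\hat G_L\prod_iv_i. \tag{12}
$$

### C. Perturbation theory at fixed width

We now check condition (c). At $\gamma=0$ the spins and fields decouple. A state with two field quanta, or with one quantum and an Ising excitation, has energy at least $2\min(\kappa,m_L)$, where $2\cosh m_L-2=s_L$. Its level is at least $4\min(\lambda^2,s_L)$, which exceeds $B$ for small $\delta$.

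By (II), the only levels of $P$ that can lie at or below $B$ are therefore $s_L$ and the $a_i$. The level $a_i$ comes from one quantum of $\phi_i$ at zero transverse momentum.

Fix a real $z_0\ge-B$. Let $p\ge0$ be the multiplicity of the level $-z_0$ at $\gamma=0$. By Sec. III A, $p$ is exactly the order of the pole of $\hat G_{0,L}\prod_iv_i$ at $z_0$. When $p=0$, this product is finite and nonzero there.

For small complex $\gamma$, the top eigenvalue, the vector $\psi$, and the spectral projection onto these $p$ states are holomorphic [13]. Here we continue the real inner product bilinearly. The vectors $O_i\psi$ are also holomorphic, because $O_i\mathcal T$ is an entire Hilbert–Schmidt family. Splitting Eq. (11) with the projection gives

$$
\mathbb G=R+X(N+z)^{-1}Y.
$$

The matrices $R,X,Y,N$ are holomorphic near $(z_0,0)$. The $p\times p$ matrix $N$ represents $(1-P)^2/P$ and equals $-z_0$ at $\gamma=0$. Consider

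$$
\mathbb M=\begin{pmatrix}R&X\\Y&-(N+z)\end{pmatrix}.
$$

Its Schur complement is $\mathbb G$. At $\gamma=0$, its determinant is $(-1)^p(z-z_0)^p\,\hat G_{0,L}\prod_iv_i$, which is nonzero at $z_0$. So $\mathbb M^{-1}$ is holomorphic near $(z_0,0)$, and its upper left block is $\mathbb G^{-1}$.

By Eq. (12), $\Gamma_L$ is holomorphic in $(z,\gamma)$ there. It is even in $\gamma$, hence holomorphic in $(z,q)$. This is condition (c).

### D. The thermodynamic limit

Principle (III) now bounds $\Gamma_L$ on $\mathbb D(b+\delta)\times\{|q|<q_0\}$, uniformly in $L$, $T$ and $\rho$. By (I) and Vitali's theorem, $\Gamma_L$ converges there to a holomorphic function $\Gamma$ satisfying Eq. (7). Any kernel (2) is an $\ell^1$ limit of finite mixtures, so a second use of Vitali's theorem covers all $\rho$. The assertions about $\Gamma_0$ follow from Eqs. (9) and (10), since $s_L\to s$.

It remains to prove analyticity in $K$. Expand $\Gamma$ in Chebyshev polynomials of $K$ on a short real interval. The $j$th coefficient is bounded on a slightly smaller $z$ disc. By (I), it is $O(e^{-j})$ for $z\in[0,4]$. The two-constants theorem makes it exponentially small in $j$ on compact subsets of the disc. The expansion therefore converges for complex $K$ near the interval. This completes the proof of Result 1.

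## IV. Results for the length scales

Write $\omega=s(T)-\lambda^2$. Since $-s$ is a simple zero of $\Gamma_0$, $s(T)$ is analytic near $T_\lambda$. Appendix D shows that $s'(T_\lambda)>0$, so $\omega$ is an analytic coordinate there. We shrink $\delta$ so that $|\omega|\le\delta$ lies within this coordinate range and above $T_1$.

### A. Modulations are confined to the vicinity of $T_\lambda$

**Result 2.** *For every kernel (2) and all sufficiently small $Q>0$:*

- *if $T_1\le T\le T_\lambda-C\sqrt Q$, then $g(t)>0$ for all large $t$;*
- *if $T\ge T_\lambda+C\sqrt Q$, then $g(t)<0$ for all large $t$.*

To prove this, put $\ell=\frac12\min(|\omega|,\delta)$. By taking $C$ large and then $Q$ small, we can make $q/\ell^2$ as small as we wish in both ranges.

*The case $\omega<0$.* On $\mathbb D(s+\ell)$ we have $|v|\le1/\ell$. Thus $\Gamma+qv$ differs from $\Gamma_0$ by at most $Cq+q/\ell$, which is small compared with $\ell$. By Eq. (8) and Rouché's theorem, $1/\hat G$ has exactly one zero in this disc, and it lies within $\ell/2$ of $-s$.

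This zero is simple, and conjugation symmetry makes it real. Since $\hat G(0)>0$, the residue of $\hat G$ there is positive. A positive exponential therefore dominates $g$.

*The case $\omega>0$.* On $\mathbb D(\lambda^2+\ell)$, Result 1 gives $|\Gamma|\ge c\ell$ and $|\operatorname{Im}\Gamma|\le C|\operatorname{Im}z|$. Also, $\Gamma>0$ on the real diameter. Write

$$
\hat G=\frac1\Gamma-\frac{q\,\Phi}{\Gamma^2},\qquad\frac1\Phi=\frac1v+\frac q\Gamma. \tag{13}
$$

For $\operatorname{Im}z>0$, the Cauchy–Schwarz inequality gives

$$
-\operatorname{Im}v=\operatorname{Im}z\int\frac{\rho(da)}{|z+a|^2}\ge|v|^2\operatorname{Im}z.
$$

Consequently,

$$
\operatorname{Im}\frac1\Phi\ge\Big(1-\frac{Cq}{\ell^2}\Big)\operatorname{Im}z\ge\frac12\operatorname{Im}z. \tag{14}
$$

So $\Phi$ is holomorphic with negative imaginary part in the upper half disc. It is also holomorphic and positive for real $z>-\lambda^2$. By the local Herglotz representation, there is a measure $\nu\ge0$ on $[\lambda^2,\lambda^2+\ell/2)$ such that $\Phi-\int\nu(da)/(z+a)$ is holomorphic in $\mathbb D(\lambda^2+\ell/2)$. Equation (13) then gives

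$$
g(t)=-q\int\frac{\nu(da)}{\Gamma(-a)^2}\,\frac{e^{-\kappa_at}}{2\sinh\kappa_a}+O(e^{-\kappa't})
$$

whenever $2\cosh\kappa'-2<\lambda^2+\ell/2$. The negative term dominates, provided $\nu\ne0$.

Suppose that $\nu=0$. Then $\Phi$ is holomorphic and decreasing on $(-\lambda^2-\ell/2,0]$, hence positive there. By Eq. (14), $1/\Phi$ has slope at least $1/2$, so $1/\Phi(-\lambda^2)\ge\ell/4$.

On the other hand, Eq. (13) makes $v$ meromorphic at $-\lambda^2$. It must have a pole there, because $\lambda^2\in\operatorname{supp}\rho$. Thus $1/\Phi(-\lambda^2)=q/\Gamma(-\lambda^2)\le Cq/\ell$. This is a contradiction for small $q/\ell^2$, which proves Result 2.

### B. Conservation of the number of leading length scales

We now specialize to $v=1/(z+\lambda^2)$. Equation (7) becomes

$$
\hat G(z)=\frac{z+\lambda^2}{F(z)},\qquad F(z)=(z+\lambda^2)\,\Gamma(z;K,q)+q. \tag{15}
$$

Since $F(-\lambda^2)=q\ne0$, no zero of $F$ cancels against the numerator.

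Let $|\omega|\le\delta/2$. At $q=0$, the zeros of $F$ in $\mathbb D(b+\delta)$ are $-s$ and $-\lambda^2$. Turning on $q$ changes $F$ by $O(q)$. By Eq. (8) and Rouché's theorem, *$\hat G$ has exactly two poles $z_1,z_2$ in this disc, counted with multiplicity.* Each lies within $O(\sqrt q)$ of $-s$ or $-\lambda^2$.

Since $F$ is real on the real axis, the discriminant $\mathcal D=(z_1-z_2)^2$ is real. There are three cases, each with an exponentially smaller remainder.

- If $\mathcal D>0$, then $g$ is a sum of two real exponentials. There are two correlation lengths.
- If $\mathcal D=0$, then $g\simeq(a_0+a_1t)e^{-t/\xi}$ with $a_1\ne0$.
- If $\mathcal D<0$, the poles are complex conjugates. There is one correlation length $\xi$ and one modulation length $L_D$:

$$
g(t)=e^{-t/\xi}\Big[a_0\cos\Big(\frac{2\pi t}{L_D}+\varphi\Big)+O(e^{-ct})\Big],\qquad a_0\ne0. \tag{16}
$$

The system is modulated exactly in the third case. Away from $\mathcal D=0$, the number of leading lengths is always two. This is the conservation law of Ref. [5] for the leading scales, with no assumption that $\hat G$ is rational.

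### C. The crossover temperatures and the exponent

Let $Z>0$ be the residue of $\hat G_0$ at $z=-s$, and let $s'=ds/dT$. Both are evaluated at $T_\lambda$, and both are properties of the unfrustrated model.

**Result 3.** *Consider the screened Coulomb frustrated ferromagnet with $d\ge2$ and any $\lambda>0$. For sufficiently small $Q>0$ and $T\ge T_1$, the system is modulated if and only if $T_-<T<T_+$, where*

$$
T_\pm=T_\lambda\pm\frac2{s'}\sqrt{\frac{ZQ}{T_\lambda}}+O(Q). \tag{17}
$$

*In this interval Eq. (16) holds. Uniformly on it, $1/\xi=\kappa+O(\sqrt Q)$ and*

$$
L_D=\frac{8\pi\sinh\kappa}{s'\sqrt{(T_+-T)(T-T_-)}}\,\big[1+O(\sqrt Q)\big]. \tag{18}
$$

By Result 2, we need only consider $|\omega|\le\delta/2$. The sums $z_1^j+z_2^j$ are contour integrals of $z^jF'/F$. They are therefore analytic in $(\omega,Q)$, and so is $\mathcal D$. Since $\mathcal D=\omega^2$ at $Q=0$,

$$
\mathcal D=\omega^2+Q\,E(\omega,Q)
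$$

with $E$ analytic. At $\omega=0$, put $w=z+\lambda^2$. Then

$$
F=\frac{w^2}Z+q+O(|w|^3+q|w|).
$$

Its zeros are $w=\pm i\sqrt{Zq}+O(q)$, so $E(0,0)=-4Z/T_\lambda$.

For small $Q$, the function $\mathcal D$ is negative at $\omega=0$ and positive at $\omega=\pm\delta/2$. Its second derivative in $\omega$ is $2+O(Q)$. It therefore has exactly two zeros, both simple, and

$$
\omega_\pm=\pm2\sqrt{ZQ/T_\lambda}+O(Q),\qquad\mathcal D=(\omega-\omega_+)(\omega-\omega_-)\,[1+O(Q)].
$$

Converting from $\omega$ to $T$ gives Eq. (17).

Between these zeros, $-z_{1,2}=2\cosh(1/\xi\pm2\pi i/L_D)-2$ lies within $O(\sqrt Q)$ of $\lambda^2$. Taking imaginary parts gives

$$
4\sinh(1/\xi)\sin(2\pi/L_D)=\sqrt{-\mathcal D}.
$$

This yields Eq. (18) and proves Result 3.

In particular, $T^*=T_+$, and

$$
\lim_{Q\to0}T^*=T_\lambda>T_c,\qquad\lim_{\lambda\to0}\lim_{Q\to0}T^*=T_c. \tag{19}
$$

Thus the limit $T^*\to T_c$ of Ref. [5] does not extend to a fixed screening length. It holds for Ising spins in the iterated form (19). By Appendix A, the correlator and the internal energy are analytic through $T_\pm$, so neither crossover is a thermodynamic transition.

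## V. Example systems

### A. The square lattice

For $d=2$, set $u=\sinh(2J/T)<1$. The one-particle term of the exact correlation function [14] gives

$$
g_0(t)\sim\frac{(1-u^4)^{1/4}}{u\sinh m}\,e^{-mt},\qquad\cosh m=u+u^{-1}-1.
$$

Hence $s=2(1-u)^2/u$ and $Z=2(1-u^4)^{1/4}/u$. The temperature $T_\lambda$ is determined by

$$
u=1+\frac{\lambda^2}4-\sqrt{\frac{\lambda^2}2+\frac{\lambda^4}{16}}.
$$

With this value of $u$, Eq. (17) becomes

$$
T_\pm=T_\lambda\pm\frac{(uT_\lambda)^{3/2}(1-u^4)^{1/8}}{J(1-u^2)\sqrt{1+u^2}}\sqrt{\frac Q2}+O(Q). \tag{20}
$$

As $\lambda\to0$, we have $T_\lambda-T_c\sim T_c^2\lambda/(4J)$. The coefficient of $\sqrt Q$ grows as $\lambda^{-7/8}$, reflecting the anomalous dimension of the Ising spin.

### B. Comparison with the large $n$ limit

At large $n$ one has $\Gamma=(Jz+\mu)/T$, where $\mu$ is the spherical Lagrange multiplier. This corresponds to $s=\mu/J$ and $Z=T/J$. Our crossover condition then reads $\mu=J\lambda^2\pm2\sqrt{JQ}$. The upper sign reproduces the expression for $\mu(T^*)$ in Ref. [5].

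To leading order in $Q$, passing from $n=\infty$ to $n=1$ thus replaces $\mu/J$ and $T/J$ by the exact Ising pole position and residue. Our regime has $Q/J<\lambda^4$, where the large $n$ ground state is uniform. Result 3 shows that this much screening still permits oscillating correlations at intermediate temperatures.

## VI. Conclusions

1. For Ising spins with weak screened frustration, the inverse correlator has the exact form (7) beyond its leading singularities.
2. For all kernels (2), the tail of the correlations reverses sign across an $O(\sqrt Q)$ neighborhood of $T_\lambda$. No other temperature above $T_1$ is modulated.
3. The screened Coulomb system has exactly two crossovers above $T_1$. The number of leading lengths is conserved across them, and $L_D$ diverges at each with exponent $1/2$.
4. The weak frustration limit of $T^*$ is $T_\lambda$, which approaches $T_c$ as the screening length grows.

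Unscreened interactions, temperatures $T\le T_c$, and spins with $1<n<\infty$ lie outside these results.

## Appendix A: Proof of analyticity at real momenta

We prove (I). That strong mixing implies analyticity is the principle of Dobrushin and Shlosman; see also Ott [15]. The following direct argument allows perturbations of infinite range.

On a large torus, let

$$
\mathcal U=\sum_{\{x,y\}}W_{xy}S(x)S(y)+\sum_xh_xS(x),\qquad\max_x\Big(|h_x|+\sum_y|W_{xy}|\Big)\le\epsilon,
$$

with complex coefficients. For a configuration $\tau$ on a set of *pinned* sites, put $\mathcal Z(\tau)=\langle e^{\mathcal U}\mid\tau\rangle_0$.

By Eq. (5), choose $R\ge1$ with $\sum_{|y|=R}G_0(y)\le1/4$. Set $n_R=(2R+1)^d$, $\eta=1/(10n_R)$ and $\epsilon=\eta/(16n_R)$. We prove the following by induction on the number of unpinned sites, for all such $\mathcal U$ simultaneously.

1. $\mathcal Z(\tau)\ne0$, and all perturbed conditional magnetizations have modulus at most $2$.
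2. Flipping a pinned spin whose neighbors are all pinned multiplies $\mathcal Z$ by $e^w$ with $|w|\le4\epsilon$.
3. Flipping any pinned spin multiplies $\mathcal Z$ by $e^w$ with $|w|\le\eta$.

*Claim 1* is trivial if every site is pinned. Otherwise, condition on an unpinned spin to write $\mathcal Z=p_+\mathcal Z_++p_-\mathcal Z_-$. By induction, the arguments of $\mathcal Z_\pm$ differ by at most $\eta$. Hence $|\mathcal Z|\ge\cos\eta\,(p_+|\mathcal Z_+|+p_-|\mathcal Z_-|)$, which gives both assertions.

*For claim 2*, the flip at $x$ leaves the unperturbed law of the unpinned spins unchanged. It amounts to reversing the signs of $h_x$ and all $W_{xy}$. Multiply these coefficients by a parameter running from $1$ to $-1$. By claim 1, the logarithmic derivative of $\mathcal Z$ has modulus at most $2\epsilon$.

*For claim 3*, consider the box of radius $R$ about the flipped site. If it is fully pinned, claim 2 applies. Otherwise, sample the box under the two pinnings $\tau,\tau'$, using a monotone coupling of the unperturbed measures. This gives pinnings $\zeta,\zeta'$ with fewer unpinned sites, and $\mathcal Z(\tau)=\mathbb E\mathcal Z(\zeta)$, $\mathcal Z(\tau')=\mathbb E\mathcal Z(\zeta')$.

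By induction, all the sampled values have the form $\mathcal Z_*e^w$, with a common $\mathcal Z_*$ and $|w|\le\eta n_R=0.1$. Each interior disagreement changes $w$ by at most $4\epsilon$. Each disagreement on the outer layer changes it by at most $\eta$, and Eq. (6) bounds the expected number of these by $1/4$. Thus

$$
\Big|\frac{\mathcal Z(\tau)}{\mathcal Z(\tau')}-1\Big|\le\frac{e^{0.1}}{2-e^{0.1}}\Big(4\epsilon n_R+\frac\eta4\Big)<0.62\,\eta.
$$

This implies claim 3 and closes the induction.

Now let $\max_x\sum_y|W_{xy}|\le\epsilon/2$. Apply Cauchy's estimate to $\langle S(0)\rangle$ at $h=0$, in a direction with $|h_x|=1$ and arbitrary phases. This gives

$$
\sum_x|G(x)|\le4/\epsilon. \tag{A1}
$$

So $G$ is a bounded $\ell^1$-valued holomorphic function of $W$, and is uniformly Lipschitz on a smaller ball. This covers couplings with $2d|K'-K|+|q|\lambda^{-2}<\epsilon/2$.

To pass to infinite volume, consider a Taylor coefficient of $G(x)$ of order $j$ in $(K'-K,q)$. It is a sum over pairs $(x_i,y_i)$ of exponentially decaying couplings, multiplied by the unperturbed joint cumulant of

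$$
S(0)S(x),\quad S(x_1)S(y_1),\quad\dots,\quad S(x_j)S(y_j).
$$

If these points have diameter $D$, they split into two groups at distance at least $D/(2j+1)$. If some pair $(x_i,y_i)$ straddles the gap, its coupling is exponentially small. Otherwise, the cumulant would vanish if the groups were independent, by spin reversal symmetry in each group. It is then exponentially small by Eqs. (5) and (6).

Each summand is thus at most $C_je^{-c_jD}$. Unperturbed local expectations converge as tori grow to a cylinder or to $\mathbb Z^d$, and as cylinders grow to $\mathbb Z^d$. By dominated convergence, each Taylor coefficient converges in $\ell^1$. By Eq. (A1), so does the series.

Finally, $\hat G_{0,L}\ge c$ on $[0,4]$. To see this, condition on all spins outside a positive density set of nonadjacent sites. The remaining spins are independent, with variances bounded below, and this bounds the variance of every Fourier mode from below. Lipschitz continuity preserves the bound on $|\hat G_L|$ for small $r$. This proves (I).

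## Appendix B: Proof that the lowest level is uniformly isolated

Statement (II) is a cylinder counterpart of the Ornstein–Zernike mass separation of Ref. [8]. Our proof adapts the standard combination of a Lasota–Yorke inequality with a cone of positive functions [16].

In this appendix $Q=0$. Successive slices form a reversible Markov chain, whose transition operator $P$ is conjugate to the normalized transfer matrix. Let $M$ be the slice magnetization. Write $\nabla_xf$ for the change in $f$ when the spin at $x$ goes from $-1$ to $1$. For invariant $f$, set

$$
|f|_1=\|\nabla_0f\|_\infty,\qquad|f|_2=\max_{x\ne0}\,(1+|x|)^d\,\|\nabla_0\nabla_xf\|_\infty.
$$

**The lowest level.** Let $e^{-m_L}$ be the largest eigenvalue on which $M$ has weight. Then

$$
g_{0,L}(t)=|\Sigma|^{-1}\langle M,P^tM\rangle\le Ce^{-m_Lt}.
$$

By Eq. (6), $P^t$ multiplies $\max_x\|\nabla_xf\|_\infty$ by at most $g_{0,L}(t)$, for any $f$. So no nonconstant eigenfunction has eigenvalue larger than $e^{-m_L}$.

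Equation (5) gives $\liminf m_L\ge m$. Letting $L\to\infty$ in the last display gives $\limsup m_L\le m$. The Griffiths inequalities make $m_L$ monotone in $T$. Since $m$ is continuous, the convergence is locally uniform.

**Step 1: Slow eigenfunctions have small second differences.** We show that, for some $t$ independent of $L$,

$$
|P^tf|_2\le\tfrac12e^{-3mt/2}|f|_2+C|f|_1. \tag{B1}
$$

Fix a configuration on slice $0$, and assign the values $\alpha,\beta=\pm$ at the sites $0,x$. Couple the four half-cylinder measures monotonically by heat bath dynamics from the past, with independent update variables at each site [17]. Let $\sigma^{\alpha\beta}$ be the resulting configurations on slice $t$.

Replace $\sigma^{\alpha\beta}$ by the configuration equal to $\sigma^{\alpha-}$ on $|y|\le|x|/2$ and to $\sigma^{-\beta}$ elsewhere. By Eqs. (5) and (6), this changes the expectation of $f$ by at most $Ce^{-c|x|}|f|_1$.

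Let $p(y,y')$ be the probability that $\sigma^{+-}$ differs from $\sigma^{--}$ at $y$, and $\sigma^{-+}$ differs from $\sigma^{--}$ at $x+y'$. We telescope the second difference over these disagreements and use

$$
1+|x|\le(1+|x+y'-y|)(1+|y|)(1+|y'|).
$$

This gives

$$
(1+|x|)^d|\nabla_0\nabla_xP^tf|\le C|f|_1+|f|_2\sum_{y,y'}p(y,y')(1+|y|)^d(1+|y'|)^d. \tag{B2}
$$

Equation (6) gives $p\le[G_0(t,y)G_0(t,y')]^{1/2}$, so the sum has uniformly small tails. For fixed $t,y,y'$, we also have

$$
p(y,y')\le G_0(t,y)G_0(t,y')+o(1)\qquad(|x|\to\infty),
$$

uniformly in $L$ and the initial slice. To see this, replace each spin by its value in the coupled sample for a surrounding box of radius $|x|/4$, with plus spins on the new boundary. By Eqs. (5) and (6), the error probability tends to zero. The two boxes are disjoint and use independent update variables.

By Eq. (5), $\sum_y(1+|y|)^dG_0(t,y)\le Ce^{-0.9mt}$. Choose $t$ so that the square of this bound is at most $\frac14e^{-3mt/2}$. Then the sum in Eq. (B2) is at most $\frac12e^{-3mt/2}$ for $|x|$ beyond a fixed radius. Inside that radius, use $\|\nabla_0\nabla_xP^tf\|_\infty\le2|P^tf|_1\le C|f|_1$.

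This proves Eq. (B1). Every invariant eigenfunction with eigenvalue at least $e^{-3m/2}$ therefore satisfies

$$
|f|_2\le C|f|_1. \tag{B3}
$$

**Step 2: Strict positivity.** We claim that any invariant increasing $f$ with $|f|_2\le C'|f|_1$ satisfies

$$
\nabla_0Pf\ge c(C')\,|f|_1\quad\text{everywhere}. \tag{B4}
$$

The weight $(1+|x|)^{-d}$ is summable in $d-1$ dimensions. Hence $\nabla_0f\ge|f|_1/2$ whenever a bounded number of spins agree with a maximizing configuration. This event has probability bounded below under any conditioning on other spins.

Flipping the spin at $(0,0)$ moves the field $h$ that it exerts on $(1,0)$ from $-K$ to $K$. Let $p_\pm$ be the probabilities of the two spin values at $(1,0)$. By FKG,

$$
\partial_h\langle f\rangle=2p_+p_-\big(\langle f\mid+\rangle-\langle f\mid-\rangle\big)\ge2p_+p_-\langle\nabla_0f\mid-\rangle\ge c|f|_1.
$$

Integrating over $h$ gives Eq. (B4).

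**Step 3: The gap and the residue.** The eigenfunction $f_1\propto\lim_te^{m_Lt}P^tM$ is invariant, odd and increasing. Normalize it by $|f_1|_1=1$. Equations (B3) and (B4) give $c_1\le\nabla_0f_1\le1$ for a fixed $c_1>0$.

Let $f$ be a nonconstant invariant eigenfunction orthogonal to $f_1$, with eigenvalue $e^{-E}\ge e^{-3m/2}$. Normalize it so that $\nabla_0f/\nabla_0f_1$ lies in $[-1,1]$ and attains $1$. This ratio is nonpositive somewhere, since otherwise FKG would give $\langle f,f_1\rangle>0$.

Thus $f_1-f$ is increasing, with $|f_1-f|_1\ge c_1$ and $|f_1-f|_2\le C$. Apply Eq. (B4) to it at a configuration where the ratio is $1$. We obtain $e^{-m_L}-e^{-E}\ge c$. This proves simplicity and the uniform gap.

Finally, $M-2f_1$ and $f_1-c_1M/2$ are increasing. By FKG,

$$
\langle M,f_1\rangle\ge2\langle f_1,f_1\rangle,\qquad\langle M,f_1\rangle\ge c_1|\Sigma|/2.
$$

Therefore

$$
Z_L=2\sinh m_L\,\frac{\langle M,f_1\rangle^2}{|\Sigma|\,\langle f_1,f_1\rangle}\ge c.
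$$

The upper bound follows from $\hat G_{0,L}(0)\le C$. The spectral theorem now gives Eq. (9).

## Appendix C: Proof of the continuation principle

We combine Bernstein's method for separately analytic functions [18] with Carleman's device of multiplying by a factor that vanishes where a bound degenerates.

Expand $F$ in Chebyshev polynomials:

$$
F(z,q)=\sum_ja_j(z)\,\mathsf T_j(1+2q/r).
$$

The coefficients are holomorphic on the slit plane. Condition (a) and $|1+z|\ge(1+|z|)\cos(\theta/2)$ give

$$
\Big|\frac{a_j(z)}{1+z}\Big|\le\frac{2A}{\cos^2(\theta/2)}.
$$

The disc $|q|<2r$ contains the Bernstein ellipse of parameter $e$ for $[-r,0]$. Condition (b) therefore gives $|a_j|\le2Ae^{-j}$ on $(0,4]$.

Let $z$ lie in a fixed compact annulus about $0$, with $0<\theta<\pi$. The lower half plane is treated identically. Put $\alpha=(\pi+\theta)/2$. On the sector of arguments between $0$ and $\alpha$, the last display is bounded by $C/(\pi-\theta)^2$.

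The map $\zeta=(z/4)^{\pi/\alpha}$ sends this sector to the upper half plane. The harmonic measure of $(0,4]$ seen from $z$ is therefore at least

$$
\frac{\operatorname{Im}\zeta}{\pi(1+|\zeta|)^2}\ge c\min\Big(\theta,\frac{\pi-\theta}2\Big)\ge c\,|\operatorname{Im}z|.
$$

The two-constants theorem gives

$$
|a_j(z)|\le C|\operatorname{Im}z|^{-2}e^{-cj|\operatorname{Im}z|}.
$$

Since $|\mathsf T_j(1+2q/r)|\le\exp(2j\sqrt{|q|/r})$, the expansion converges for complex $|q|\le c|\operatorname{Im}z|^2$. Its sum there is at most $C|\operatorname{Im}z|^{-3}$. By Cauchy's estimate, the Taylor coefficients $F_j(z)$ of $F$ at $q=0$ satisfy

$$
|F_j(z)|\le C^{j+1}|\operatorname{Im}z|^{-2j-3}. \tag{C1}
$$

They are holomorphic off the real axis. Condition (c) makes them holomorphic near the whole closed disc $\overline{\mathbb D(B)}$.

On the boundary of that disc, the polynomial $\Pi(z)=(z+B)(z-4-B)$ has modulus $2(2+B)|\operatorname{Im}z|$. By Eq. (C1), $|\Pi^{2j+3}F_j|\le C^{j+1}$ on the boundary, and hence inside. Since $|\Pi|$ is bounded below on $\mathbb D(B')$, we get $|F_j|\le C^{j+1}$ there. This proves (III), with $q_0=1/(2C)$.

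## Appendix D: Proof that $s(T)$ has positive slope

Let $\mathbb P_p$ be the random cluster measure on a finite box, with free boundary, cluster weight $2$, and $p=1-e^{-2K}$. For a nonempty increasing event $\mathcal A$, let $N_{\mathcal A}$ be the least number of edges that must be opened to produce it. The inequalities of Grimmett and Piza [19] give

$$
\partial_p\log\mathbb P_p(\mathcal A)\ge4\,\mathbb E_pN_{\mathcal A},\qquad\mathbb P_p(N_{\mathcal A}\le j)\le C^j\,\mathbb P_{p'}(\mathcal A)\quad(p<p').
$$

Here $C$ is independent of the box and the event, and is locally bounded in $0<p<p'<1$.

Take $\mathcal A=\{0\leftrightarrow te_1\}$, whose probability is the Ising correlation in the box, and take $p'$ subcritical. Then $\mathbb P_{p'}(\mathcal A)\le e^{-m(p')t}$. The second inequality gives $\mathbb E_pN_{\mathcal A}\ge ct$ for large $t$.

Integrate the first inequality, let the box grow, and then let $t\to\infty$. We find $m(p_1)-m(p_2)\ge c\,(p_2-p_1)$ for $p_1<p_2$ in any compact subcritical interval. Thus $m$ and $s$ increase strictly with $T$, and $s'(T_\lambda)>0$.
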